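\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
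\newtheorem{lemma}{Lemma}

\title{Flat Lattice Gauge Fields and the Skein Algebras of Closed Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the skein algebra of a closed oriented surface has no zero divisors. This holds for every semisimple Lie algebra, every genus, and every value of the quantum parameter, in a field of characteristic zero, that is not a root of unity. It answers a question of Baseilhac, Faitg and Roche. In genus at least two we show that the lattice gauge fields, modulo flatness, form a critical module with the dimension and multiplicity of the classical representation variety. In those genera we also treat all roots of unity whose order avoids a finite set of primes.
\end{abstract}

\maketitle

\part*{Introduction}

Lattice gauge field theory places a copy of the coordinate ring of a quantum group on each edge of a graph, and studies the algebra of gauge invariant elements, or observables \cite{AGS,BR}. The graph thickens to a surface with boundary. Bullock, Frohman and Kania-Bartoszy\'nska \cite{BFK} proved that, over $\bC[[h]]$, the observables quantize the ring of characters of that surface, and that for $sl_2$ they form its Kauffman bracket skein algebra.

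A formal quantization of an irreducible variety has no zero divisors. When the parameter is an indeterminate or a number, the classical limit gives no such guarantee. The algebra $\bC[h,x]/(x-hx^2)$ is flat over $\bC[h]$ and becomes a field at $h=0$, but it has zero divisors at every other value of $h$. One of its components escapes to infinity. For a surface with boundary, a filtration of the gauge fields excludes this behavior. On a closed surface one must also require trivial holonomy around a face, and the leading terms of that condition do not control the quotient.

The main result of this paper, Theorem \ref{main}, is that the skein algebra of a closed surface is nevertheless a domain. The Lie algebra is any semisimple one, the genus is arbitrary, and the parameter is any unit of infinite order in a field of characteristic zero. Theorem \ref{roots} gives the same conclusion in genus at least two at roots of unity of order prime to an integer $N$, which depends on the genus and the quantum group.

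The case of $sl_2$ is due to Przytycki and Sikora \cite{PS}, who use Dehn--Thurston coordinates. Baseilhac, Faitg and Roche \cite{BFR1} extended the isomorphism of \cite{BFK} to all semisimple Lie algebras at generic parameter. They proved that the skein algebra is Noetherian, and that it is a domain if the surface has punctures. They state the closed case as an open question. Sun and Wang \cite{SW} recently built coordinates for $sl_3$ webs on closed surfaces, and name the domain property as a potential application. For the torus the algebra has been computed for $sl_2$ by Frohman and Gelca \cite{FG}, and in type $A$ at generic parameter by Gunningham, Jordan and Vazirani \cite{GJV}.

Part 1 sets up the gauge fields over an arbitrary base, and much of it adapts known material. The basis in Section \ref{leading} rests on Caldero's degeneration of flag varieties \cite{Ca}. The description of a closed surface by quantum Hamiltonian reduction is that of \cite{BBJ,BFR1}. The central Frobenius subalgebra and its compatibility with the boundary holonomy were studied by Ganev, Jordan and Safronov \cite{GaJS}; see also \cite{BFR2}. We need these in positive characteristic too, so we include proofs.

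Part 2 contains the new arguments. In genus at least two we specialize the parameter to a root of unity of prime order $\ell$ in a finite field. The flat gauge fields become a torsion free sheaf on the representation variety $X$. We compute its rank by lifting to $\bZ[e^{2\pi i/\ell}]$ and reducing to characteristic $\ell$, where the theory is commutative. The rank is $\ell^{\dim X}$. Integrality of multiplicities then shows that no smaller positive rank is possible. A similar comparison of ranks with multiplicities appears in Bitoun's work on differential operators \cite{Bi}. For the torus we prove that a Harish-Chandra homomorphism is injective. As in the theorem of Levasseur and Stafford for Lie algebras \cite{LS}, we study the annihilator of the kernel. Our tool is the translation functors of \cite{BG}.

One would like to have the result for every parameter in every field. We do not prove that. For closed surfaces the remaining roots of unity, the torus at roots of unity, and positive characteristic are left open, and we have not computed $N$.

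\part{Gauge Fields over an Arbitrary Base}

In this part we define the gauge fields, give them a basis with monomial leading terms, relate them to skein algebras, and describe a central subalgebra at roots of unity. All surfaces are compact, connected and oriented.

\section{Objects}

\subsection{}

Let $\mathfrak g$ be a complex semisimple Lie algebra of dimension $d$, with weight lattice $P$ and Weyl group $W$. Let $G$ be the simply connected Chevalley group scheme. Fix a positive integer $D$ with $D(P,P)\subset\bZ$, and put $\cA=\bZ[v^{\pm1}]$ and $q=v^D$. A {\bf base} is a commutative $\cA$-algebra. A subscript indicates change of base, and is omitted when the base is clear.

Let $H$ be Lusztig's divided power form of the quantum group and $B$ its algebra of matrix coefficients \cite{Lu,Lu2}. All $H$-modules are integrable, with weights in $P$, and $Y^H$ denotes the invariants of $Y$. Up to the usual choice of conventions, the braiding is the flip composed with
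\begin{equation}\label{R}
q^{(\wt,\wt)}\prod_{\beta>0}\ \sum_{m\ge0} c_{\beta,m}\,(q_\beta-q_\beta^{-1})^m\,[m]_\beta!\;E_\beta^{(m)}\otimes F_\beta^{(m)},
\end{equation}
where the $c_{\beta,m}$ are units of $\cA$ and $c_{\beta,0}=1$. Over a field of characteristic zero in which $v$ is $1$ or is not a root of unity, modules are completely reducible.

\subsection{}

Our lattices have one vertex and $n$ edges, whose ends are numbered $1,\dots,2n$ in cilial order. The {\bf envelope} is a disk with $n$ bands attached in this order. Every surface with boundary is an envelope.

The {\bf gauge fields} are $A=B^{\otimes n}$. A matrix coefficient $\xi\otimes u\in V^*\otimes V$ on an edge is drawn as the core of the band, colored by $V$, with $\xi$ at its first end and $u$ at its second. Thus $H^{\otimes 2n}$ acts on $A$, one factor at each end, and $H$ acts through the iterated coproduct. The {\bf observables} are $A^H$.

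Fields are multiplied by stacking. Explicitly, let $x\in X_1\otimes\dots\otimes X_{2n}$ and $y\in Y_1\otimes\dots\otimes Y_{2n}$. First braid $Y_j$ across $X_i$ for all $i>j$. Next braid $Y_j$ across $X_j$ whenever $j$ is a first end. Finally read the result as matrix coefficients of tensor products. This makes $A$ an $H$-module algebra \cite{AGS,BFK,BFR1}. At $v=1$ it is the coordinate ring of $G^n$.

\subsection{}

Let $L$ be the algebra $A$ for the lattice with one edge, whose envelope is an annulus. Filling the hole gives an equivariant character $\varepsilon(\xi\otimes u)=\xi(u)$ of $L$. Let $I$ be its kernel.

Let $\Sigma_g$ be the closed surface of genus $g$, and let $\Sigma_g^\circ$ be the complement of an open disk. It is the envelope of the standard lattice with $2g$ edges. Embedding the annulus as a collar of the boundary gives an equivariant algebra map
\[\mu:L\to A,\]
the holonomy around the boundary. Like all holonomies in \cite{BFK}, it is composed of coproducts, antipodes, braidings and pivotal elements, so it is defined over $\cA$. At $v=1$ it is the pullback along the product of commutators $\bar\mu:G^{2g}\to G$. We write $AI$ for $A\mu(I)$, and define the {\bf flat gauge fields} to be the left $A$-module
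\[M=A/AI.\]
This is the tensor product of $A$ and $\varepsilon$ over $L$, so it commutes with change of base.

\section{Leading Terms}\label{leading}

\subsection{}

For a weight $\nu$ put $|\nu|=\langle\nu,2\rho^\vee\rangle$. Let $\nabla_\lambda$ be the dual Weyl module over $\cA$, and let $\lambda^*=-w_0\lambda$. Fix a reduced word $i_1\cdots i_r$ for $w_0$, and put $E^{(c)}=E_{i_r}^{(c_r)}\cdots E_{i_1}^{(c_1)}$. Exponents $c$ are ordered lexicographically. We quote two facts about canonical bases.

\begin{enumerate}
\item[(a)] The algebra $B$ is filtered by sub-bimodules $B^{\le m}$, and
\[\gr_m B=\bigoplus_{|\lambda|=m}\nabla_{\lambda^*}\boxtimes\nabla_\lambda.\]
The summands for $\lambda$ and $\lambda'$ multiply into the summand for $\lambda+\lambda'$, and their top vectors multiply to a unit times its top vector \cite{Ka}, \cite[Ch.~29]{Lu}.
\item[(b)] Each $\nabla_\lambda$ has a basis of weight vectors $u_{\lambda,a}$, with top vector $u_{\lambda,0}$, such that
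\[E^{(a)}u_{\lambda,a}=u_{\lambda,0},\qquad E^{(c)}u_{\lambda,a}=0\quad\text{for }c>a.\]
The indices $(\lambda,a)$ are the lattice points of a rational polyhedral cone \cite{Ka,Lit,Ca}.
\end{enumerate}

By (b), the leading term of a vector of $\nabla_\lambda$, over any base, is found by applying the largest $E^{(c)}$ that does not kill it. In particular, every nonzero submodule has a nonzero vector of weight $\lambda$. The tensor product filtration of $A$ is written $A^{\le m}$.

\begin{lemma}\label{basis}
There is a finitely generated commutative monoid $\Gamma$, with an additive degree $|\gamma|$ that is positive off zero, and an additive well ordering that refines the degree, with the following properties. The algebra $A_\cA$ has a basis $\{b_\gamma\}_{\gamma\in\Gamma}$, the $b_\gamma$ with $|\gamma|\le m$ span $A^{\le m}$, and
\[b_\gamma b_{\gamma'}=(\text{unit})\,b_{\gamma+\gamma'}+\text{lower terms}.\]
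\end{lemma}

\begin{proof}
An element $\gamma$ of $\Gamma$ assigns to each end $j$ an index $(\lambda_j,a_j)$, so that the two ends of an edge carry dual weights. Gordan's lemma shows that $\Gamma$ is finitely generated. Put $|\gamma|=\frac12\sum|\lambda_j|$. The tensors $\bigotimes_j u_{\lambda_j,a_j}$ form a basis of $\gr A$. Lift them to weight vectors $b_\gamma$, and let
\[\phi(\gamma)=\pm\sum_j j\,|\wt u_{\lambda_j,a_j}|.\]
Order $\Gamma$ by degree, then by $\phi$, then lexicographically in the $\lambda_j$ and the $a_j$. This is a well ordering because each degree contains finitely many elements.

We compute the product in $\gr A$. At a crossing between ends $i>j$, each nondiagonal term of (\ref{R}) transfers a nonzero sum of positive roots from one end to the other, always in the same direction. Choose the sign in $\phi$ so that these terms lower it. The diagonal terms contribute a power of $v$.

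The remaining steps of the product form an $H^{\otimes2n}$-equivariant map, which takes the pair of top vectors to a unit times the top vector. We have
\[E^{(c)}(x\otimes y)=\sum_{c'+c''=c}(\text{unit})\,E^{(c')}x\otimes E^{(c'')}y\]
on weight vectors. For $x=u_{\lambda,a}$ and $y=u_{\lambda',a'}$, all terms vanish if $c>a+a'$, and only one survives if $c=a+a'$. Applying (b) at each end finishes the proof.
\end{proof}

\subsection{}

For a cyclic module $Q=A/J$ over a field, let $h_Q(m)$ be the dimension of the image of $A^{\le m}$. We call $h_Q$ the {\bf Hilbert function} of $Q$.

\begin{lemma}\label{hilbert}
\mbox{}
\begin{enumerate}
\item Over a Noetherian base, $A$ and $\gr A$ are Noetherian. Over a field, $A$ is a domain.
\item Let the base $R$ be a domain and let $J\subset A_R$ be a left ideal. There is a nonzero $f\in R$ such that $(A_R/J)\otimes k$ has the same Hilbert function for all fields $k$ over $R[1/f]$.
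\item There is a positive integer $C$, depending only on $\Gamma$, such that if $h_Q(m)=O(m^s)$ then
\[e_s(Q)=\lim_{m\to\infty}s!\,h_Q(m)/m^s\]
exists and lies in $C^{-1}\bZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
The algebra of leading terms is a twisted monoid algebra of $\Gamma$. It is a quotient of a skew polynomial ring, and it is a domain over a field. This gives (1).

Let $\Gamma_J$ be the set of leading exponents of nonzero elements of $J$. It is an ideal of $\Gamma$, hence finitely generated. Choose elements of $J$ realizing the generators, and let $f$ be the product of their leading coefficients. Over $R[1/f]$, each $b_\gamma$ with $\gamma\in\Gamma_J$ is congruent modulo $J$ to a combination of lower terms. The other $b_\gamma$ are independent modulo $J$. So they form a basis of the quotient, compatible with degree, and this persists under change of base. This gives (2).

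It also shows that $h_Q(m)$ is the dimension in degrees at most $m$ of the commutative graded ring $\bQ[\Gamma]/(\Gamma_J)$. The Hilbert series of this ring is $p(t)/\prod(1-t^{d_i})$, where $p\in\bZ[t]$ and the $d_i$ are the degrees of generators of $\Gamma$. The limit in (3) is the value at $t=1$ of $(1-t)^s$ times this series. Take $C=\prod d_i$.
\end{proof}

Since $\gr A$ is Noetherian, good filtrations of an $A$-module induce good filtrations of its submodules. Hence, as usual, the {\bf multiplicity} $e_s$ is independent of the generator and is additive in short exact sequences.

\section{Skein Algebras}

\subsection{}

In this section the base is any field. A module is {\bf good} if it has an exhaustive filtration with dual Weyl quotients. A finite dimensional module is {\bf tilting} if it and its dual are good. We use three standard facts \cite{Pa,AP}, \cite[II.E, II.H]{Ja}:
\begin{itemize}
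\item Tensor products of good modules are good.
\item $\operatorname{Ext}^{>0}(T,Y)=0$ for $T$ tilting and $Y$ good.
\item A finite dimensional good module is the quotient of a tilting module by a good submodule.
\end{itemize}
By (a), $A$ is good for $H^{\otimes 2n}$, and hence also for $H$.

The {\bf skein algebra} $\cS(\Sigma)$ is spanned by ribbon graphs in $\Sigma\times[0,1]$, colored by tilting modules and their morphisms, modulo the relations that hold in a ball. When modules are completely reducible, all finite dimensional ones are tilting, and this is the skein algebra of \cite{BFR1,Co,GuJS}. Regarding a colored graph in an envelope as a gauge field gives the {\bf Wilson map}. For completely reducible modules the next theorem is in \cite{BFK,BFR1,Co}.

\begin{theorem}\label{wilson}
If $\Sigma$ is the envelope of a lattice, then the Wilson map $\cS(\Sigma)\to A^H$ is an isomorphism of algebras, for every field and every $v$.
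\end{theorem}

\begin{proof}
Both products are given by stacking, so we need only show bijectivity. For an $H^{\otimes2n}$-module $Y$, consider the natural map
\[\int^T\Hom(T,Y)\otimes T^H\longrightarrow Y^H,\]
where the coend runs over tilting $H^{\otimes 2n}$-modules. It is bijective for tilting $Y$ by Yoneda's lemma. A finite dimensional good $Y$ has a presentation $T_1\to T_0\to Y\to0$ by tilting modules in which both maps have good kernels. Both sides preserve its exactness, so the map is bijective for $Y$. Passing to the union of the $A^{\le m}$, it is bijective for $A$.

Now $\Hom_{H\otimes H}(T'\boxtimes T,B)=\Hom_H(T',T^*)$. By Yoneda's lemma again, the coend for $A$ is a coend over one tilting module $T$ per edge. Its terms are the invariants of the tensor product with $T^*$ at the first end and $T$ at the second. This is the presentation of $\cS(\Sigma)$ obtained by cutting across the bands \cite[Theorem 2.5]{GuJS}.
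\end{proof}

\subsection{}

Take the lattice of $\Sigma_g^\circ$. A closed skein can be pushed off the collar, so $A^H$ commutes with $\mu(L)$. Therefore $A^H$ acts on $M$ by right multiplication, with kernel $(AI)^H$. Define
\[\partial:A\otimes L\to AI,\qquad \partial(a\otimes c)=a\mu(c)-\varepsilon(c)a.\]

\begin{proposition}\label{closed}
We have $\cS(\Sigma_g)=A^H/\partial\bigl((A\otimes L)^H\bigr)$. If $\partial$ is onto on invariants, then $\cS(\Sigma_g)$ embeds in $\End_A(M)^{op}$. This is so whenever modules are completely reducible.
\end{proposition}

\begin{proof}
The map $\cS(\Sigma_g^\circ)\to\cS(\Sigma_g)$ is onto, and its kernel is spanned by slides of strands across the attached disk. By Theorem \ref{wilson}, $(A\otimes L)^H$ consists of the skeins in an envelope with one additional band. The two terms of $\partial$ lay this band along the boundary and in a ball, respectively. They differ by a slide across the disk, and every slide arises in this way. The other assertions follow because $\partial$ is onto $AI$.
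\end{proof}

\section{The Frobenius Subalgebra}

Let $\ell>1$ be prime to $6D$, and let $\Lambda=\bZ[\zeta]$ be the base in which $v=\zeta$ is a primitive $\ell$-th root of unity. Lusztig's Frobenius homomorphism \cite[Ch.~35]{Lu} turns $G$-modules into $H_\Lambda$-modules, compatibly with tensor products. Weights are multiplied by $\ell$. The operator $E_i^{(m)}$ acts as the classical $E_i^{(m/\ell)}$ if $\ell\mid m$ and as zero otherwise, and likewise for $F_i^{(m)}$. On matrix coefficients we get a Hopf algebra map $\Fr:\Lambda[G]\to B_\Lambda$, which is injective over every field. If $\ell$ is prime, then over $\Lambda/(1-\zeta)=\bF_\ell$ it is the map $x\mapsto x^\ell$.

Write $\Fr$ also for the tensor power of this map, and let $Z\subset A_\Lambda$ be the image of $\Lambda[G^n]$. Let $\bar b_\gamma$ denote $b_\gamma$ at $v=1$.

\begin{lemma}\label{frobenius}
\mbox{}
\begin{enumerate}
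\item $Z$ is a central subalgebra isomorphic to $\Lambda[G^n]$. Moreover $\mu\circ\Fr=\Fr\circ\,\bar\mu^*$, and $\varepsilon\circ\Fr$ is evaluation at $1\in G$.
\item The leading term of $\Fr(\bar b_\gamma)$ is a unit times $b_{\ell\gamma}$. Consequently $\gr A$ is finite over $\gr Z$, and $A$ is finite over $Z$.
\item For every field $k$ over $\Lambda$, the $Z_k$-module $A_k$ is projective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A pulled back module has weights in $\ell P$. So the pivotal element acts on it trivially, and $E_\beta^{(m)}$ and $F_\beta^{(m)}$ act as zero for $0<m<\ell$. For $m\ge\ell$ we have $[m]_\beta!=0$. By (\ref{R}), its braidings with any other module are flips. Hence $\Fr(\Lambda[G])$ is central in $B$. Multiplication by $Z$ on either side of $A$ is the ordinary multiplication of $B^{\otimes n}$, and the holonomy of a pulled back module is the classical one.

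(2) By (a) and (b), $B^{\le m}$ is the largest sub-bimodule whose weights $\nu$ satisfy $|\nu|\le m$. So $\Fr$ maps degree $m$ to degree $\ell m$, and by weights it maps the $\lambda$ summand of $\gr B$ to the $\ell\lambda$ summand. The top vector goes to a multiple of the top vector. The multiple is a unit because $\Fr$ is injective over every field. The formula for the action of $E_i^{(m)}$, together with (b), now gives the leading term. Finiteness follows because $\Gamma$ is a finite union of translates of $\ell\Gamma$.

(3) It suffices to treat $B$ as a $k[G]$-module, with $k$ algebraically closed. Its fibers $B_x$, for $x\in G(k)$, are finite dimensional, and they are nonzero by lying over. The bijection $a\otimes b\mapsto ab'\otimes b''$ of $B\otimes B$ identifies the fiber at $(x,xy)$ with the fiber at $(x,y)$. Taking $y=1$ gives $B_x\otimes B_x\cong B_x\otimes B_1$. So all fibers have the same dimension, and $B$ is projective because $G$ is reduced.
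\end{proof}

\part{Closed Surfaces}

In this part we prove that $\cS(\Sigma_g)$ is a domain. The first three sections assume $g\ge2$. There we determine the size of $M$ and of its quotients at roots of unity, and transfer the answer to other parameters. The last section treats the torus, whose representation variety is not a complete intersection in $G^2$.

\section{Flat Connections}

\subsection{}

Let $X=\bar\mu^{-1}(1)$, a scheme over $\bZ$, and put $s=(2g-1)d$. At $v=1$ the module $M$ is the coordinate ring of $X$.

Since $G$ is simply connected, $X_\bC$ is irreducible by a theorem of Li \cite{Li}. It contains points with finite centralizer, and $\bar\mu$ is a submersion at such points \cite{Go}. So $X_\bC$ is a generically reduced local complete intersection of dimension $s$, and hence is reduced.

By generic flatness, \cite[9.7.7]{EGA} and Lemma \ref{hilbert}(2), there is an integer $N_0$ with the following properties. Over $\bZ[1/N_0]$ the scheme $X$ is flat, its fibers are geometrically integral of dimension $s$, and their coordinate rings have the same Hilbert function. From now on write $e=e_s$. Let $e_X>0$ be the multiplicity of these rings. Note that $Ce_X$ is an integer.

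Call an $A$-module $M$ {\bf critical} if $e(M)>0$ and $e(Q)=0$ for every proper quotient $Q$.

\begin{lemma}\label{end}
If $M$ is critical, then $\End_A(M)$ is a domain.
\end{lemma}

\begin{proof}
Suppose $\varphi\ne0$ is not injective. Then $\varphi(M)$ and $M/\varphi(M)$ are both proper quotients of $M$, and additivity gives $e(M)=0$. So every nonzero endomorphism is injective.
\end{proof}

\subsection{}\label{phi}

Let $k$ have characteristic zero, with $v$ not a root of unity. Let $U$ be the Drinfeld--Jimbo algebra over $k$ with Cartan part $k[P]$. The double braiding gives an isomorphism $\Phi$ from $L$ onto the locally finite part of $U$, under which $\varepsilon$ is the counit. The image contains the elements $K_{-2\lambda}$ for $\lambda$ dominant. These form an Ore set, and $U$ is free of finite rank over the localization. See \cite{JL1,JL2}, and \cite[Ch.~3]{VY} for general $k$ and $v$.

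Also, $U$ has a filtration whose graded algebra is a localized skew polynomial ring on $d$ generators \cite{DK}. So its global dimension is at most $d$.

\begin{lemma}\label{resolution}
Let the base $R$ be a Noetherian domain of characteristic zero in which $v$ is not a root of unity. After inverting a nonzero element of $R$, there is an exact sequence of equivariant left $L$-modules
\[0\to\cP_d\to\dots\to\cP_1\to L\xrightarrow{\ \varepsilon\ }R\to0.\]
Here $\cP_i$ is an equivariant summand of $L\otimes V_i$, equal to it for $i<d$, and $V_i$ is a finite sum of dual Weyl modules. The sequence stays exact under every change of base.
\end{lemma}

\begin{proof}
First work over the fraction field $k$. Since $U$ is flat over $L$, we have $\Tor_i^L(Y,k)=\Tor^U_i(Y\otimes_LU,k)=0$ for $i>d$. Since $L$ is Noetherian, $\pd_Lk\le d$.

Build a resolution by choosing a finite dimensional $H$-submodule $V_i$ that generates each syzygy. The $d$-th syzygy $\cP_d$ is projective over $L$. The map
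\[\Hom_L(\cP_d,L\otimes V_d)\to\Hom_L(\cP_d,\cP_d)\]
is then a surjection of integrable modules. It is onto on invariants, which gives an equivariant splitting.

The differentials and the idempotent involve finitely many coefficients, so they are defined after inverting an element of $R$. The homology is then $R$-torsion and finitely generated over $L_R$, so a further localization kills it. A bounded exact complex of flat $R$-modules stays exact under change of base.
\end{proof}

\section{Ranks and Multiplicities}

Let $\ell$ and $\Lambda$ be as in Lemma \ref{frobenius}. Call a field $k$ over $\Lambda$ {\bf admissible} if its characteristic does not divide $N_0$ and $\pd_{L_k}k\le d$. Characteristic zero is allowed. By Lemma \ref{frobenius}, $M_\Lambda$ is a finite $\Lambda[X]$-module through $\Fr$. We write $\rk$ for the generic rank of a finite $k[X]$-module.

\begin{proposition}\label{pure}
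If $k$ is admissible, then $\Tor_i^L(A,k)=0$ for $i>0$, and $M_k$ is a torsion free $k[X]$-module.
\end{proposition}

\begin{proof}
Take a resolution $\cP_\bullet$ of $k$ of length $d$ by finitely generated projective $L$-modules. By Lemma \ref{frobenius}(3), $A\otimes_L\cP_\bullet$ is a complex of finite projective modules over the regular ring $Z=k[G^{2g}]$.

The ideal of $1\in G$ maps to central elements of $L$ that kill $k$, and their images under $\mu$ are central in $A$. They generate the ideal of $X$ in $Z$. So the homology is supported on $X$, which has codimension $d$. By the acyclicity lemma \cite{PSz}, a complex of projectives of length $d$ with homology in codimension at least $d$ is exact in positive degrees.

Hence $\pd_ZM\le d$. By the Auslander--Buchsbaum formula, each associated prime of $M$ has height at most $d$. The only such prime containing the ideal of $X$ is that ideal itself.
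\end{proof}

\begin{lemma}\label{formula}
If $k$ is admissible and $Q$ is a quotient of the $A$-module $M_k$, then $h_Q(m)=O(m^s)$ and
\[e(Q)=\rk(Q)\,e_X/\ell^s.\]
\end{lemma}

\begin{proof}
By Lemma \ref{frobenius}(2), the filtration of $Q$ is a good filtration over $k[X]$, where the degrees in $k[X]$ have been multiplied by $\ell$. For finite $k[X]$-modules the coefficient of $m^s/s!$ in the Hilbert function is independent of the good filtration, is additive, and vanishes on torsion modules. So it is proportional to the rank. For $k[X]$ itself it equals $e_X/\ell^s$.
\end{proof}

The next proposition is the step that rules out components at infinity.

\begin{proposition}\label{rank}
Suppose that $\ell$ is a prime not dividing $6DN_0$ and that $k$ is admissible. Then $\rk M_k=\ell^s$, and so $e(M_k)=e_X$.
\end{proposition}

\begin{proof}
We first claim that $\rk M_k=\rk M_{\bQ(\zeta)}$ for every admissible $k$. This is clear in characteristic zero. Otherwise let $\mathfrak p$ be the kernel of $\Lambda\to k$. Resolve $\Lambda$ by free $L_\Lambda$-modules and tensor with $A_\Lambda$. The result is a complex of free $\Lambda$-modules. By universal coefficients, $\Tor_1^\Lambda(M_\Lambda,k)$ is a quotient of $\Tor_1^{L_k}(A_k,k)$, which vanishes by Proposition \ref{pure}. So $M_\Lambda$ has no $\mathfrak p$-torsion.

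The local ring of $X_\Lambda$ at the generic point of the fiber over $\mathfrak p$ is a discrete valuation ring, with the same uniformizer as $\Lambda_{\mathfrak p}$. The localization of $M_\Lambda$ there is finite and torsion free, hence free. Its rank is both $\rk M_k$ and $\rk M_{\bQ(\zeta)}$. This proves the claim.

Now consider $\bF_\ell=\Lambda/(1-\zeta)$. Here $v=1$ and $L=\bF_\ell[G]$ is regular of dimension $d$, so this field is admissible. The module $M$ is $\bF_\ell[X]$, and $\bF_\ell[X]$ acts on it through $\ell$-th powers. Its rank is the degree of the function field of $X$ over the subfield of $\ell$-th powers, which is $\ell^s$. Apply the claim to both $k$ and $\bF_\ell$.
\end{proof}

\begin{proposition}\label{critical}
Suppose that $k$ is admissible, that $e(M_k)=e_X$, and that $\ell$ is prime to $Ce_X$. Then $M_k$ is critical.
\end{proposition}

\begin{proof}
By Lemma \ref{formula}, $\rk M_k=\ell^s$. Let $Q$ be a proper quotient. Since $M_k$ is torsion free, $\rk Q<\ell^s$. On the other hand,
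\[Ce(Q)=\rk(Q)\,Ce_X/\ell^s\]
is an integer by Lemma \ref{hilbert}(3). So $\ell^s$ divides $\rk Q$. Thus $\rk Q=0$ and $e(Q)=0$.
\end{proof}

\section{Genus at Least Two}

\subsection{}

We now reach an arbitrary parameter of infinite order by specialization. We use Lang's theorem \cite{La} that in a finitely generated domain of characteristic zero the equation $x+y=1$ has only finitely many solutions in units.

\begin{theorem}\label{higher}
Let $g\ge2$, let $k$ have characteristic zero, and suppose that $v\in k$ is not a root of unity. Then $M_k$ is critical, with $e(M_k)=e_X$. The algebra $\cS(\Sigma_g)$ is a domain.
\end{theorem}

\begin{proof}
Let $x\in A_k$ lie outside $AI$. Choose a finitely generated subring $R\subset k$ that contains $v^{\pm1}$ and the coefficients of $x$, and put $Q_R=A_R/(A_RI+A_Rx)$. Invert finitely many elements of $R$, among them $N_0$ and $v-1$, so that Lemma \ref{resolution} holds and Lemma \ref{hilbert}(2) applies to both $M_R$ and $Q_R$.

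The units $v^\ell$ are distinct, so $1-v^\ell$ is a unit for only finitely many $\ell$. Choose a prime $\ell$ not dividing $6DN_0Ce_X$ and a maximal ideal of $R$ containing $1-v^\ell$. In the residue field $k'$ the element $v$ has order exactly $\ell$, and $k'$ is admissible. By Propositions \ref{rank} and \ref{critical}, $M_{k'}$ is critical of multiplicity $e_X$.

Hilbert functions over $k$ and $k'$ agree, so $e(M_k)=e_X$. Those of $M$ and $Q$ differ over $k$, and therefore over $k'$. Hence $Q_{k'}$ is a proper quotient of $M_{k'}$, and $e(Q_k)=e(Q_{k'})=0$. Every proper quotient of $M_k$ is a quotient of such a $Q_k$, so $M_k$ is critical. Proposition \ref{closed} and Lemma \ref{end} give the last assertion.
\end{proof}

\subsection{}

The generic case in turn gives information at roots of unity of composite order.

\begin{theorem}\label{roots}
Let $g\ge2$. There is a positive integer $N$ such that $\cS(\Sigma_g)$ is a domain whenever $k$ has characteristic zero and $v$ is a root of unity of order prime to $N$.
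\end{theorem}

\begin{proof}
For $v=1$, Proposition \ref{closed} embeds the algebra in $k[X]$. For the other cases apply Lemmas \ref{hilbert}(2) and \ref{resolution} to $R=\bQ[v^{\pm1}]$, inverting a polynomial $f$. Let $N$ be the product of $6DCe_X$ and the orders of the roots of unity at which $f$ vanishes.

If the order $\ell>1$ of $v$ is prime to $N$, then $k$ is admissible. Also $e(M_k)=e(M_{\bQ(v)})=e_X$ by Theorem \ref{higher}. So $M_k$ is critical by Proposition \ref{critical}.

It remains to check the hypothesis of Proposition \ref{closed}. Tensor the resolution of Lemma \ref{resolution} with $A$. By Proposition \ref{pure} we get an exact sequence
\[0\to A\otimes_L\cP_d\to\dots\to A\otimes V_1\to AI\to0.\]
All terms before $AI$ are summands of good modules, so they have no higher $H$-cohomology. The sequence is finite, so it stays exact on invariants. The last map is $\partial$ composed with a map $A\otimes V_1\to A\otimes L$. Hence $\partial$ is onto on invariants.
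\end{proof}

\section{The Torus}

In this section $k$ has characteristic zero and $v$ is not a root of unity. Skein algebras commute with field extension, so we may take $k$ algebraically closed.

By complete reducibility there is an $A^H$-bimodule projection $A\to A^H$. Thus $A^H$ inherits the Noetherian property from $A$, and so does each $\cS(\Sigma_g)$. We write $\cS$ for $\cS(\Sigma_1)$.

\subsection{}

Let $\cC$ be the skein category of the annulus. Its objects are the finite dimensional modules, and $\cC(V,V')=\Hom_H(V,V'\otimes L)$. Nesting of annuli makes it a monoidal category with duals. The thickened torus is the product of an annulus and a circle, so $\cS=HH_0(\cC)$ \cite[Lemma 4.5]{GuJS}. That is, $\cS$ is spanned by classes $[f]$ of endomorphisms, modulo $[ff']=[f'f]$, and its product is $[f][f']=[f\otimes f']$.

The map $\Phi$ of \ref{phi} embeds $\cC(V,V')$ in $\Hom(V,V')\otimes U$. So a morphism acts as an intertwiner $V\otimes Y\to V'\otimes Y$ for every $U$-module $Y$, which one pictures as a strand through the hole. This action respects composition and nesting.

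The algebra $\cZ=\cC(1,1)$ is the center of $U$. It acts on $\cC$ in two ways, both commuting with all morphisms. The {\bf inner} action is on $Y$ and induces right multiplication on $\cS$. The {\bf outer} action is on $V\otimes Y$ and induces left multiplication. Tensor products over $\cZ$ use the inner action. The morphism spaces are torsion free for it because $U$ is a domain.

Let $\bT=\Hom(P,k^\times)$, and let $q^\nu\in\bT$ be the character $\omega\mapsto q^{(\nu,\omega)}$. The Harish-Chandra isomorphism identifies $\cZ$ with $k[\bT]^W$, acting on the Verma module $Y(\tau)$ by evaluation at $t=\tau^2q^{2\rho}$ \cite{VY}. Take $\tau$ to be the generic point of $\bT$, and put $\bK=k(\tau)$. Then
\[\Psi(V):=V\otimes Y(\tau)\cong\bigoplus_\nu V[\nu]\otimes Y(\tau q^\nu),\]
where $V[\nu]$ is a weight space. The modules $Y(\tau q^\nu)$ are absolutely simple and pairwise nonisomorphic.

\begin{lemma}\label{generic}
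The functor $\Psi$ is fully faithful on $\cC\otimes_\cZ\bK$.
\end{lemma}

\begin{proof}
By duality it suffices to consider $\cC(1,V)=(V\otimes L)^H$. An intertwiner $Y(\tau)\to V\otimes Y(\tau)$ is determined by the coefficient of the top vector in the image of the top vector. This coefficient is an arbitrary element of $V[0]\otimes\bK$.

For $f\in\cC(1,V)$ the coefficient is a Laurent polynomial in $\tau$. Its value at $q^\lambda$ is the corresponding coefficient of $f:V_\lambda\to V\otimes V_\lambda$, where $V_\lambda$ is the simple module. Now $L$ maps onto $\End_k(V_\lambda)$, so by complete reducibility every such intertwiner arises from some $f$. For large $\lambda$ their coefficients fill $V[0]$. Hence $\cC(1,V)\otimes_\cZ\bK\to V[0]\otimes\bK$ is onto.

Each summand $V_\lambda^*\otimes V_\lambda$ of $L$ contributes at most $\dim V[0]$ dimensions to $\cC(1,V)$, and exactly one to $\cZ$. Comparing polynomial growth, $\cC(1,V)$ has rank at most $\dim V[0]$ over $\cZ$. So the map is bijective.
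\end{proof}

An endomorphism $f$ acts on each multiplicity space $V[\nu]\otimes\bK$ by a matrix $f_\nu(\tau)$. Let $\bK\rtimes P$ be the skew group ring with relations $a(\tau)\sigma^\nu=\sigma^\nu a(\tau q^\nu)$. It is a domain, since $P$ can be ordered. Define
\[\chi:\cS\to\bK\rtimes P,\qquad \chi[f]=\sum_\nu\sigma^\nu\,\tr f_\nu(\tau).\]
The morphism $f\otimes f'$ acts on $V[\nu]\otimes V'[\nu']$ by $f_\nu(\tau q^{\nu'})\otimes f'_{\nu'}(\tau)$, so $\chi$ is an algebra map.

By Lemma \ref{generic}, the idempotent completion of $\cC\otimes_\cZ\bK$ is semisimple, with simple objects $Y(\tau q^\nu)$. Therefore $\chi$ induces a bijection from $\cS\otimes_\cZ\bK$ to $\bK\rtimes P$. In other words, $\ker\chi$ is the torsion submodule of $\cS$ as a right $\cZ$-module.

\subsection{}

To show that there is no torsion, we translate a central character into general position and back.

\begin{proposition}\label{ideal}
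A two sided ideal $\mathfrak a\subset\cS$ that contains a nonzero element $z_0\in\cZ$ is all of $\cS$.
\end{proposition}

\begin{proof}
Fix a maximal ideal of $\cZ$, and let $\hat\cZ$ be the completion there. It suffices to prove that $1$ lies in $\hat{\mathfrak a}=\mathfrak a\otimes_\cZ\hat\cZ$. For then, by flatness, $\mathfrak a\cap\cZ$ lies in no maximal ideal.

{\bf Choice of a translation.} Choose a homomorphism $k^\times\to\bR$ taking $q^2$ to $1$. It induces a $W$-equivariant homomorphism $\xi:\bT\to P\otimes\bR$ with $\xi(q^{2\nu})=\nu$. Represent the maximal ideal by a point $t_0$ for which $\xi_0=\xi(t_0)$ is dominant, and let $W_0$ be the stabilizer of $t_0$.

The points $q^{2\kappa}$ with $\kappa$ strictly dominant are Zariski dense. Choose $\kappa$ so that $z_0$ does not vanish at $t_1=t_0q^{2\kappa}$. The point $t_1$ is regular, since $\xi_0+\kappa$ is strictly dominant. Put $V=V_\kappa$. For a weight $\nu$ of $V$ we claim:
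\begin{enumerate}
\item[(i)] If $t_0q^{2\nu}=wt_1$, then $\nu=w\kappa$ and $w\in W_0$.
\item[(ii)] If $t_1q^{-2\nu}=wt_0$, then $\nu=\kappa$.
\end{enumerate}
In the first case $\xi_0+\kappa=w^{-1}\xi_0+w^{-1}\nu$. In the second, $\xi_0+\kappa=w\xi_0+\nu$. In the dominance order each term on the right is at most the corresponding term on the left, so the terms are equal. This gives (ii), and gives $\nu=w\kappa$ in (i). Canceling $q^{2\nu}$ then shows that $wt_0=t_0$.

{\bf Two objects.} Let $\hat S$ be the completion of $k[\bT]$ at $t_0$, so that $\hat\cZ=\hat S^{W_0}$. A square root of $tq^{-2\rho}$ in $\bT(\hat S)$ embeds $\bK$ in the fraction field of $\hat S$. Let $\hat\cC$ be the idempotent completion of $\cC\otimes_\cZ\hat\cZ$. The functor $\Psi$ extends to $\hat\cC$. It is faithful by Lemma \ref{generic}, torsion freeness, and flatness of $\hat\cZ$. Also $HH_0(\hat\cC)=\cS\otimes_\cZ\hat\cZ$.

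The ring $\cZ\otimes\hat\cZ$ acts on objects of $\hat\cC$ by the outer and inner actions. An element $z\otimes\hat z$ acts on the $\nu$ summand of $\Psi(V)$ by $z(tq^{2\nu})\hat z(t)\in\hat S$. Its image in $\hat\cC(V,V)$ is therefore a finite $\hat\cZ$-algebra. This algebra is a product of local rings, one for each $W$-orbit among the points $t_0q^{2\nu}$.

Let $\cT$ be the summand of $V$ belonging to the orbit of $t_1$, and let $\mathcal E$ be the corresponding local ring. In the same way, let $\cQ$ be the summand of $V^*\otimes\cT$ belonging to the orbit of $t_0$. By (i), $\Psi(\cT)$ has one simple summand for each weight $w\kappa$ with $w\in W_0$. By (ii) and its $W_0$-translates,
\begin{equation}\label{size}
\Psi(\cQ)\cong Y(\tau)^{\oplus|W_0|}.
\end{equation}

The outer action of $z_0$ is invertible in $\mathcal E$. So $[1_\cT]=z_0[z_0^{-1}1_\cT]$ lies in $\hat{\mathfrak a}$. We obtain $[1_\cQ]$ from it by multiplying on the left by $[1_{V^*}]$ and then applying an element of $\cZ\otimes\hat\cZ$. Both operations preserve $\hat{\mathfrak a}$. Hence $[1_\cQ]\in\hat{\mathfrak a}$.

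{\bf Splitting $\cQ$.} For $a\in\mathcal E$ define
\[i_a=(1\otimes a)\circ\mathrm{coev}:1\to V^*\otimes\cT,\qquad p_a=\mathrm{ev}\circ(1\otimes a):V^*\otimes\cT\to1.\]
These factor through $\cQ$, because the outer action commutes with morphisms. The composite $p_ai_b\in\hat\cZ$ is the partial quantum trace of $ab$ over $V$.

Let $\delta\in k[\bT]$ be the Weyl denominator. The partial trace of the outer action of $z\in\cZ$ is
\[\delta(t)^{-1}\sum_\nu\dim V[\nu]\;z(tq^{2\nu})\,\delta(tq^{2\nu}).\]
To check this, evaluate on $V_\lambda$ for large $\lambda$, using $V\otimes V_\lambda=\bigoplus V[\nu]\otimes V_{\lambda+\nu}$ and the fact that the quantum dimension of $V_\lambda$ is proportional to $\delta(q^{2(\lambda+\rho)})$.

Let $\tilde a\in\hat S$ be the scalar by which $a$ acts on the $\kappa$ summand, and put $\delta_\kappa(t)=\delta(tq^{2\kappa})$. Extending the formula $\hat\cZ$-linearly and using (i), we get
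\begin{equation}\label{pairing}
p_ai_b=\delta^{-1}\sum_{w\in W_0}\sgn(w)\,w(\tilde a\,\tilde b\,\delta_\kappa).
\end{equation}
Since $t_1$ is regular, $\delta_\kappa$ is a unit and $\bT\to\bT/W$ is \'etale at $t_1$. The latter implies that the finite map $\mathcal E\to\hat S$, $a\mapsto\tilde a$, is onto.

Since $G$ is simply connected, $W_0$ is generated by the reflections in the roots that are trivial on $t_0$ \cite{St}. In logarithmic coordinates at $t_0$, the function $\delta$ is a $W_0$-invariant unit times the product of the positive ones among these roots. By Demazure's theorem \cite{De}, $\hat S$ is free of rank $|W_0|$ over $\hat\cZ$, and the right side of (\ref{pairing}) is a perfect pairing on it.

Lift dual bases to elements $a_j,b_j\in\mathcal E$. Then $\sum_j i_{b_j}p_{a_j}$ is an idempotent endomorphism of $\cQ$ whose image is a sum of $|W_0|$ copies of the unit object. By (\ref{size}) and faithfulness it is the identity. Therefore
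\[[1_\cQ]=\sum_j[p_{a_j}i_{b_j}]=|W_0|\cdot1,\]
and $1\in\hat{\mathfrak a}$.
\end{proof}

\begin{theorem}\label{torus}
The homomorphism $\chi:\cS(\Sigma_1)\to\bK\rtimes P$ is injective.
\end{theorem}

\begin{proof}
The kernel $J$ is finitely generated as a left ideal, and each generator is killed on the right by a nonzero element of $\cZ$. So $Jz_0=0$ for a single nonzero $z_0\in\cZ$. The right annihilator of $J$ is a two sided ideal containing $z_0$. By Proposition \ref{ideal} it contains $1$, so $J=0$.
\end{proof}

\subsection{}

We can now collect the cases.

\begin{theorem}\label{main}
Let $\mathfrak g$ be a complex semisimple Lie algebra and $\Sigma$ a compact, connected, oriented surface, with or without boundary. Let $k$ be a field of characteristic zero, and let $v\in k^\times$ be any element that is not a root of unity. Then the skein algebra $\cS(\Sigma)$ is a Noetherian domain.
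\end{theorem}

\begin{proof}
The Noetherian property follows as at the start of this section. If $\Sigma$ has boundary, then $\cS(\Sigma)$ is a subalgebra of the domain $A$, by Theorem \ref{wilson} and Lemma \ref{hilbert}. For the sphere we have $A=k$ and $\mu=\varepsilon$, so the algebra is $k$. The torus is covered by Theorem \ref{torus}, and all other closed surfaces by Theorem \ref{higher}.
\end{proof}

Taking $k=\bC(v)$ answers the question of \cite{BFR1}.

\begin{thebibliography}{99}

\bibitem{AGS} A. Alekseev, H. Grosse and V. Schomerus, {\em Combinatorial quantization of the Hamiltonian Chern--Simons theory I}, Comm. Math. Phys. {\bf 172} (1995).

\bibitem{AP} H. H. Andersen and J. Paradowski, {\em Fusion categories arising from semisimple Lie algebras}, Comm. Math. Phys. {\bf 169} (1995).

\bibitem{BFR1} S. Baseilhac, M. Faitg and P. Roche, {\em Noetherian and affine properties of quantum moduli and $\mathfrak g$-skein algebras}, arXiv:2302.00396.

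\bibitem{BFR2} S. Baseilhac, M. Faitg and P. Roche, {\em On the structure and representations of quantum graph algebras at roots of unity}, arXiv:2601.08789.

\bibitem{BBJ} D. Ben-Zvi, A. Brochier and D. Jordan, {\em Quantum character varieties and braided module categories}, Selecta Math. {\bf 24} (2018).

\bibitem{BG} J. Bernstein and S. Gelfand, {\em Tensor products of finite and infinite dimensional representations of semisimple Lie algebras}, Compositio Math. {\bf 41} (1980).

\bibitem{Bi} T. Bitoun, {\em On the $p$-supports of a holonomic $\mathcal D$-module}, Invent. Math. {\bf 215} (2019).

\bibitem{BR} E. Buffenoir and P. Roche, {\em Two dimensional lattice gauge theory based on a quantum group}, Comm. Math. Phys. {\bf 170} (1995).

\bibitem{BFK} D. Bullock, C. Frohman and J. Kania-Bartoszy\'nska, {\em Topological interpretations of lattice gauge field theory}, Comm. Math. Phys. {\bf 198} (1998).

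\bibitem{Ca} P. Caldero, {\em Toric degenerations of Schubert varieties}, Transform. Groups {\bf 7} (2002).

\bibitem{Co} J. Cooke, {\em Excision of skein categories and factorisation homology}, Adv. Math. {\bf 414} (2023).

\bibitem{DK} C. De Concini and V. Kac, {\em Representations of quantum groups at roots of 1}, Progr. Math. {\bf 92}, Birkh\"auser, 1990.

\bibitem{De} M. Demazure, {\em Invariants sym\'etriques entiers des groupes de Weyl et torsion}, Invent. Math. {\bf 21} (1973).

\bibitem{FG} C. Frohman and R. Gelca, {\em Skein modules and the noncommutative torus}, Trans. Amer. Math. Soc. {\bf 352} (2000).

\bibitem{GaJS} I. Ganev, D. Jordan and P. Safronov, {\em The quantum Frobenius for character varieties and multiplicative quiver varieties}, arXiv:1901.11450.

\bibitem{Go} W. Goldman, {\em The symplectic nature of fundamental groups of surfaces}, Adv. Math. {\bf 54} (1984).

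\bibitem{EGA} A. Grothendieck, {\em \'El\'ements de g\'eom\'etrie alg\'ebrique IV$_3$}, Publ. Math. IH\'ES {\bf 28} (1966).

\bibitem{GuJS} S. Gunningham, D. Jordan and P. Safronov, {\em The finiteness conjecture for skein modules}, Invent. Math. {\bf 232} (2023).

\bibitem{GJV} S. Gunningham, D. Jordan and M. Vazirani, {\em Quantum character theory}, arXiv:2309.03117, and {\em Skeins on tori}, arXiv:2409.05613.

\bibitem{Ja} J. C. Jantzen, {\em Representations of Algebraic Groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem{JL1} A. Joseph and G. Letzter, {\em Local finiteness of the adjoint action for quantized enveloping algebras}, J. Algebra {\bf 153} (1992).

\bibitem{JL2} A. Joseph and G. Letzter, {\em Separation of variables for quantized enveloping algebras}, Amer. J. Math. {\bf 116} (1994).

\bibitem{Ka} M. Kashiwara, {\em Global crystal bases of quantum groups}, Duke Math. J. {\bf 69} (1993).

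\bibitem{La} S. Lang, {\em Integral points on curves}, Publ. Math. IH\'ES {\bf 6} (1960).

\bibitem{LS} T. Levasseur and J. T. Stafford, {\em The kernel of an homomorphism of Harish-Chandra}, Ann. Sci. \'Ecole Norm. Sup. {\bf 29} (1996).

\bibitem{Li} J. Li, {\em The space of surface group representations}, Manuscripta Math. {\bf 78} (1993).

\bibitem{Lit} P. Littelmann, {\em Cones, crystals, and patterns}, Transform. Groups {\bf 3} (1998).

\bibitem{Lu} G. Lusztig, {\em Introduction to Quantum Groups}, Birkh\"auser, 1993.

\bibitem{Lu2} G. Lusztig, {\em Study of a $\mathbf Z$-form of the coordinate ring of a reductive group}, J. Amer. Math. Soc. {\bf 22} (2009).

\bibitem{Pa} J. Paradowski, {\em Filtrations of modules over the quantum algebra}, Proc. Sympos. Pure Math. {\bf 56}, Part 2 (1994).

\bibitem{PSz} C. Peskine and L. Szpiro, {\em Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES {\bf 42} (1973).

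\bibitem{PS} J. Przytycki and A. Sikora, {\em Skein algebras of surfaces}, Trans. Amer. Math. Soc. {\bf 371} (2019).

\bibitem{St} R. Steinberg, {\em Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. {\bf 80} (1968).

\bibitem{SW} Z. Sun and Z. Wang, {\em Dehn--Thurston coordinates for $SL_3$ basis webs in closed surfaces}, arXiv:2602.19445.

\bibitem{VY} C. Voigt and R. Yuncken, {\em Complex Semisimple Quantum Groups and Representation Theory}, Lecture Notes in Math. {\bf 2264}, Springer, 2020.

\end{thebibliography}

\end{document}
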